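\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\stab}{\mathrm{stab}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Generic and Global Identifiability in\\ Non-Gaussian Continuous Lyapunov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous Lyapunov model describes a snapshot of a dynamical system by the steady-state distribution of a linear stochastic differential equation with L\'evy noise. Recke and Hansen showed that the covariance matrix and one cumulant tensor of order $r\ge3$ generically determine the drift matrix up to scaling, provided that the graph is connected, that all self-loops are present and that the noise cumulants are diagonal. We prove this with no assumption on self-loops, and we allow the noise to be correlated outside a spanning tree. We then replace genericity by explicit conditions. In dimension $d$, with diagonal noise, a single cumulant tensor of order $r\ge 3d-1$ identifies every connected drift matrix that has no two eigenvalues with ratio $r+1$. The full distribution identifies every connected drift matrix, without exception, when the noise has independent non-Gaussian coordinates of finite variance. Examples for all $d$ and $r$ show that connected drift matrices can fail to be identified from the two cumulants.
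\end{abstract}

\section{Introduction}

\subsection{Background}

When each copy of a dynamical system can be measured only once, as in single cell experiments, its mechanisms have to be inferred from a distribution of snapshots. Continuous Lyapunov models \citep{Fitch,Varando} are the linear instance of this problem. An observation is drawn from the steady-state distribution of
\begin{equation}\label{eq:sde}
dX_t = MX_t\,dt + dZ_t,
\end{equation}
where $Z$ is a L\'evy process and the stable $d\times d$ drift matrix $M$ is supported on a directed graph $G$.

\citet[Theorem 1]{RH} proved that non-Gaussian noise makes $M$ generically identifiable, up to scaling, from the cumulants of orders $2$ and $r\ge 3$. They assumed that the corresponding cumulants $\C_2$ and $\C_r$ of $Z_1$ are diagonal, and that $G$ is connected and has a self-loop at every node. They left two questions open. Can the assumption on self-loops be weakened? And does identification fail only at parameters that disconnect the graph? We answer both questions, and we give conditions under which identification holds globally.

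\subsection{Main contributions}

Theorem~\ref{thm:generic} establishes generic identifiability for every $r\ge3$ and every connected graph that supports a stable matrix. No self-loops are assumed, so connectedness is both necessary and sufficient, see Corollary~\ref{cor:iff}. The theorem also relaxes diagonality: only $d-1$ entries of $\C_2$ and $d(d-1)$ entries of $\C_r$ need to vanish. The proof reduces the Lyapunov equations modulo a prime divisor of $r-1$, where they can be solved by hand.

The other two theorems involve no genericity. Theorem~\ref{thm:high} shows that for $r\ge3d-1$ and diagonal $\C_r$, the $r$-th-order cumulant alone identifies a connected $M$ unless one eigenvalue of $M$ is $r+1$ times another. Theorem~\ref{thm:law} shows that the steady-state distribution identifies both a connected $M$ and the law of $Z$, up to the time scale, when the coordinates of $Z$ are independent and non-Gaussian. It needs no moments, and its only possible exceptions combine $\alpha$-stable jumps with the eigenvalue ratio $\alpha+1$. Proposition~\ref{prop:examples} shows that both kinds of exception occur in every dimension, which answers the second question in the negative.

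\subsection{Relations to existing literature}

Most identifiability results for \eqref{eq:sde} use the covariance matrix only. For known $\C_2$, \citet{Dettling} proved global identifiability for simple graphs, and \citet{Garcez} recently obtained generic identifiability for some graphs with two-cycles. \citet{Saleh} treated an unknown diagonal $\C_2$ by means of interventions. Higher-order cumulants were used for the discrete-time analogue by \citet{ReckeDiscrete} and \citet{Luo}. For observational non-Gaussian data in continuous time, the theorem of \citet{RH} is the strongest earlier result that we know of.

We follow \citet{Dettling} and \citet{RH} in reducing generic identifiability to the rank of a linear system in $M$. \citet{RH} computed this rank by a trek rule on a polytree with all self-loops, and they checked two graphs on three nodes with missing self-loops by computation. Their rank statement, like ours, excludes competing drift matrices with any support. They noted that their argument tolerates some non-zero off-diagonal entries of $\C_r$, but it uses all the off-diagonal zeros of $\C_2$.

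Theorem~\ref{thm:law} can be seen as a counterpart of the identifiability theorem for independent component analysis \citep{Comon}. In that setting, non-diagonal cumulants were studied by \citet{Mesters}, and the zero pattern that we impose on $\C_r$ is the one that \citet{Ribot} derived from pairwise mean independence. Our proofs also use some classical ideas: necessary conditions for a graph to support a stable matrix \citep{Belabbas}, a Frobenius-type irreducibility argument \citep[see][]{Schneider}, the use of a dominant root to exclude linear relations among conjugates \citep[cf.][]{Smyth}, and the differentiation matrices of Lagrange interpolation \citep{Calogero}.

\section{The Continuous Lyapunov Model}

Let $G=([d],E)$ be a directed graph, possibly with self-loops, where $d\ge2$ throughout. We write $\R^E$ for the space of matrices with $M_{ij}=0$ unless $j\to i\in E$, and $\R^E_{\stab}$ for its open subset of stable matrices, whose eigenvalues all have negative real part. A graph is \emph{connected} if its undirected skeleton is, and a matrix is connected if the graph of its non-zero entries is. Thus a diagonal matrix that commutes with a connected matrix is a multiple of $I$.

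For a matrix $N$ and a symmetric tensor $\K$ of order $k$, define
\[
(L_N\K)_{i_1\dots i_k}=\sum_{a=1}^k\sum_{l=1}^d N_{i_al}\,\K_{i_1\dots i_{a-1}\,l\,i_{a+1}\dots i_k}.
\]
In particular, $L_N\Sigma=N\Sigma+\Sigma N^T$. All L\'evy processes are assumed to satisfy $\mathbb E\log(1+\|Z_1\|)<\infty$, and $Q_t$ denotes the law of $Z_t$. We rely on the following known facts.

\begin{proposition}\label{prop:known}
Let $M$ be stable, and let $Z$ have characteristic exponent $\Psi$ and L\'evy measure $\nu$.

\emph{(i)} \citep[Theorem 4.1]{Sato} Equation \eqref{eq:sde} has a unique steady-state distribution $\psi(M,Q_1)$. It is infinitely divisible, with exponent and L\'evy measure
\begin{equation}\label{eq:levy}
\Phi(u)=\int_0^\infty\Psi(e^{tM^T}u)\,dt,\qquad \mu(B)=\int_0^\infty\nu(e^{-tM}B)\,dt.
\end{equation}

\emph{(ii)} \citep[Proposition 1 and its proof]{RH} If $Z_1$ has finite $k$-th-order moment and cumulant $\C_k$, then the $k$-th-order cumulant of $\psi(M,Q_1)$ is $\K=\int_0^\infty (e^{tM})^{\otimes k}\C_k\,dt$. For any symmetric $\C_k$, this integral is the unique solution of
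\begin{equation}\label{eq:lyap}
L_M\K+\C_k=0.
\end{equation}
\end{proposition}

For fixed $r\ge3$, let $\varphi(M,\C_2,\C_r)=(\Sigma,\K)$ be the rational map that solves \eqref{eq:lyap} for $k=2$ and $k=r$.

\begin{definition}
For a linear space $\W$ of pairs $(\C_2,\C_r)$, let $\Theta_{G,\W}$ be the set of $\theta=(M,\C_2,\C_r)\in\R^E_{\stab}\times\W$ for which $\C_2$ is positive definite and all diagonal entries of $\C_r$ are non-zero. Let $\W_{\diag}$ be the space of diagonal pairs, and put $\Theta_G=\Theta_{G,\W_{\diag}}$. For a tree $\T$ on $[d]$, let $\W_\T$ be the space defined by
\begin{equation}\label{eq:zeros}
(\C_2)_{ij}=0\quad\text{for }\{i,j\}\in\T,\qquad (\C_r)_{i\dots ij}=0\quad\text{for all }i\ne j.
\end{equation}
\end{definition}

The set $\Theta_G$ is the parameter set of \citet{RH}. The space $\W_\T$ is much larger than $\W_{\diag}$ when $d$ is large. For example, it allows correlated Brownian noise between any two nodes that are not adjacent in $\T$.

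\section{Identifiability}

\subsection{Overview}

Section~\ref{sec:lim} collects the obstructions to identification, including a new one that is caused by the spectrum of $M$. Section~\ref{sec:main} states the three theorems, and Section~\ref{sec:outline} explains the idea behind the first. The proofs are in the Appendix.

\subsection{Limitations to identifiability}\label{sec:lim}

Two limitations were pointed out by \citet{RH}. A change of time scale gives $\psi(M,Q_1)=\psi(cM,Q_c)$ and $\varphi(c\theta)=\varphi(\theta)$ for $c>0$. Moreover, with diagonal noise, the components of a disconnected graph can be rescaled separately.

Some restrictions on the noise are also unavoidable. Suppose that at most $d^2-2$ homogeneous linear constraints are placed on $(\C_2,\C_r)$. The matrices $N$ for which $(L_N\Sigma,L_N\K)$ satisfies them form a space of dimension at least two. Hence $M$ cannot be distinguished from some stable $M+\varepsilon N$ that is not proportional to it. The number of constraints in \eqref{eq:zeros} is $d^2-1$, and it is therefore minimal when the graph is not known.

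The next result shows that connectedness and independent non-Gaussian noise do not remove all ambiguity.

\begin{proposition}\label{prop:examples}
For every $d\ge2$ and $\alpha>0$ there is a family of pairwise non-proportional stable matrices $M_\varepsilon$, indexed by $\varepsilon$ near $0$, that have no zero off-diagonal entries, have eigenvalues $-1/\alpha-k$ for $k=0,\dots,d-1$, and satisfy the following.

\emph{(i)} If $\alpha=r\ge3$ is an integer, there are L\'evy processes $Z^\varepsilon$ with independent compound Poisson coordinates, all with non-zero cumulants of orders $2$ and $r$, such that $(\Sigma,\K)$ does not depend on $\varepsilon$.

\emph{(ii)} If $0<\alpha<2$, there are L\'evy processes $Z^\varepsilon$ with independent non-degenerate symmetric $\alpha$-stable coordinates such that the steady-state distribution does not depend on $\varepsilon$.
\end{proposition}

For $d=2$ and $r=3$, the family in (i) is
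\[
M_\varepsilon=-\frac12\begin{pmatrix}1+\varepsilon&1-\varepsilon\\1+\varepsilon&1-\varepsilon\end{pmatrix}-\frac13I,\quad
\C_2=\diag\Big(\frac23+\varepsilon,\frac23-\varepsilon\Big),\quad \C_3=8\diag(-1-\varepsilon,1-\varepsilon).
\]

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm:generic}
Let $r\ge3$, and let $G$ be any connected graph with $\R^E_{\stab}\neq\emptyset$. Let $\T$ be a spanning tree of its skeleton, and let $\W$ be a linear space with $\W_{\diag}\subseteq\W\subseteq\W_\T$. Then there is a proper algebraic subset $\mathcal N\subset\Theta_{G,\W}$ such that for all $\theta\in\Theta_{G,\W}\setminus\mathcal N$,
\[
\{\theta'\in\R^{d\times d}_{\stab}\times\W_\T \mid \varphi(\theta')=\varphi(\theta)\}=\{c\theta\mid c>0\}.
\]
\end{theorem}

The condition $\R^E_{\stab}\ne\emptyset$ only says that the model is not empty. Theorem~1 of \citet{RH} follows by taking $\W=\W_{\diag}$ and a graph with all self-loops. Together with the rescaling of components in Section~\ref{sec:lim}, Theorem~\ref{thm:generic} gives a complete classification of the graphs.

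\begin{corollary}\label{cor:iff}
Let $r\ge3$, and let $G$ be any directed graph with $\Theta_G\ne\emptyset$. Then $\theta\in\Theta_G$ is generically identifiable from $(\Sigma,\K)$ up to a common scaling if and only if $G$ is connected.
\end{corollary}

Theorem~\ref{thm:generic} does not say which parameters are exceptional. For larger $r$ we can confine them to an explicit set that does not depend on the noise.

\begin{theorem}\label{thm:high}
Let $r\ge3d-1$. Let $M$ be stable and connected, and suppose that no eigenvalue of $M$ equals $r+1$ times another. Let $\C_r$ be any diagonal tensor with non-zero diagonal entries, and let $\K$ solve \eqref{eq:lyap}. Then the only matrices $N$ for which $L_N\K$ is diagonal are the multiples of $M$. In particular, $\K$ alone identifies $(M,\C_r)$ up to a common scaling.
\end{theorem}

\begin{remark}
The covariance is not used, so $\C_2$ is unrestricted and independent Gaussian measurement errors are allowed. A given $M$ violates the eigenvalue condition for at most $d(d-1)/2$ values of $r$. By Proposition~\ref{prop:examples}(i), the condition cannot be dropped even if $\Sigma$ is used as well.

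For $d=2$, the bound $r\ge5$ is sharp. When $r=3$, diagonality of $L_N\K$ gives only two equations in four unknowns. When $r=4$, let $\K$ be the tensor of the form $q^2$, where $q=u_1^2+\sqrt2u_1u_2+u_2^2$, and let $M_{11}=M_{22}=-3$ and $M_{12}=M_{21}=2\sqrt2$. Then $L_M\K=-4\diag(1,1)$ and the eigenvalue ratio is irrational, but $L_N\K=0$ for a generator $N$ of the rotations that preserve $q$.
\end{remark}

Finally we consider the whole distribution. We say that $Z$ has \emph{no common jumps} if its L\'evy measure is concentrated on the coordinate axes, and we then write $\nu_i$ for the L\'evy measure of its $i$-th coordinate. This holds when the coordinates are independent, but it leaves the Brownian part unrestricted. We call $\nu_i$ \emph{$\alpha$-stable} if it is proportional to $|x|^{-1-\alpha}dx$ on each half-line.

\begin{theorem}\label{thm:law}
Let $M$ be stable and connected, and let $Z$ have no common jumps and $\nu_i\ne0$ for all $i$. Suppose that there is no $\alpha\in(0,2)$ for which both some $\nu_i$ is $\alpha$-stable and some eigenvalue of $M$ equals $\alpha+1$ times another. If
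\[
\psi(N,Q_1')=\psi(M,Q_1)
\]
for a stable $N$ and a L\'evy process $Z'$ with no common jumps, then $(N,Q_1')=(cM,Q_c)$ for some $c>0$.
\end{theorem}

Proposition~\ref{prop:examples}(ii) shows that the condition on $\alpha$ cannot be dropped. It holds automatically under finite variance, which gives the following.

\begin{corollary}
Among models in which $Z$ has independent non-Gaussian coordinates of finite variance, every connected stable drift matrix is identified up to scaling from the steady-state distribution. In particular, its graph and the signs of its entries are identified.
\end{corollary}

\subsection{Outline of the proof of Theorem~\ref{thm:generic} via reduction modulo a prime}\label{sec:outline}

By \eqref{eq:lyap} and \eqref{eq:zeros}, any competing drift matrix $N$ solves the linear system
\begin{align}
(N\Sigma)_{ij}+(N\Sigma)_{ji}&=0 &&(\{i,j\}\in\T),\label{eq:sys2}\\
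(r-1)\sum_l N_{il}\K_{li\dots ij}+\sum_lN_{jl}\K_{i\dots il}&=0 &&(i\ne j).\label{eq:sysr}
\end{align}
Let $A(\Sigma,\K)$ be its $(d^2-1)\times d^2$ coefficient matrix. We must show that some maximal minor does not vanish identically on the model. After clearing denominators, the minors are polynomials with integer coefficients, so it suffices to show this modulo a prime $p$.

If $p$ divides $r-1$, the first sum in \eqref{eq:sysr} disappears. What is left says that $NR$ is diagonal, where $R_{li}=\K_{i\dots il}$. If the diagonal matrix $MR$ is invertible, then $N=\Lambda M$ with $\Lambda$ diagonal, and \eqref{eq:sys2} becomes $(\Lambda_{jj}-\Lambda_{ii})(M\Sigma)_{ji}=0$. Two facts modulo $p$ then finish the proof: $L_M$ is generically invertible in order $r$, and $(M\Sigma)_{ji}$ is generically non-zero along each edge. These are Lemmas~\ref{lem:inv} and~\ref{lem:flux}.

\begin{example}
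Let $G$ be the two-cycle with a single self-loop, and let $r=3$ and $p=2$. In order three, $\det L_M=9\det M\,\{2(\tr M)^2+\det M\}$, which is congruent to $(M_{12}M_{21})^2$ modulo $2$. The matrix $\Sigma=\diag(M_{12},-M_{21})$ makes $L_M\Sigma$ diagonal, and $(M\Sigma)_{21}=M_{12}M_{21}$. Both facts therefore hold. This $\Sigma$ need not be positive definite, since it only serves to show that a polynomial is non-zero.
\end{example}

\section{Discussion}

Corollary~\ref{cor:iff} settles generic identifiability with diagonal noise for all graphs and all orders. The exceptional set is less completely understood. Proposition~\ref{prop:examples} shows that it contains connected matrices for all $d$ and $r$, and Theorem~\ref{thm:high} locates it when $r\ge3d-1$. We have no description for smaller $r$, which includes the practically important orders $3$ and $4$, and we do not know whether the bound on $r$ has to grow with $d$.

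The least singular value estimator of \citet{RH} requires a matrix, linear in the cumulants, whose kernel is spanned by $M$. Theorems~\ref{thm:generic} and~\ref{thm:high} supply such matrices, so the estimator extends to graphs with missing self-loops and to correlated noise. We make no claims about its finite sample accuracy. Theorem~\ref{thm:law} uses the support of the L\'evy measure, and it remains open how to turn that information into a useful estimator.

\appendix
\section{Appendix -- proofs of main results}

\subsection{Proof of Theorem~\ref{thm:generic}}

Fix a prime $p$ dividing $r-1$. Let $m=(m_{ij})_{j\to i\in E}$ be indeterminates, let $M$ be the matrix with these entries, and put $\F=\F_p(m)$. We use the entries with sorted indices as coordinates for symmetric tensors, so that $L_M$ is a matrix over $\Z[m]$.

A stable matrix in $\R^E$ is block triangular along the strongly connected components of $G$, and each diagonal block has non-zero trace and determinant. Hence \emph{each strongly connected component contains a self-loop, and its nodes can be partitioned into directed cycles}, with self-loops counted as cycles.

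\begin{lemma}\label{lem:inv}
The operator $L_M$ on symmetric tensors of order $r$ is invertible over $\F$.
\end{lemma}

\begin{proof}
The characteristic polynomial $\chi(s)$ of $M$ is the product of the characteristic polynomials $\chi_S$ of the blocks $M_S$ of the strongly connected components. Different families of disjoint cycles contribute different monomials to $\chi_S$, each with coefficient $\pm1$. Therefore, also modulo $p$, we have $\chi_S(0)\neq0$, and every variable of $M_S$ occurs in $\chi_S$.

We first show that $\chi_S$ is irreducible over $\F$. Otherwise, by Gauss's lemma, $\chi_S=f_1f_2$ with $f_1,f_2\in\F_p[m][s]$ monic of positive degree in $s$. Since $\chi_S$ has degree one in the variables of any given row of $M_S$, exactly one factor involves those variables. We say that this factor owns the row, and similarly for columns. If $j\to i$ is an edge in $S$, then row $i$ and column $j$ have the same owner.

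Row $i$ and column $i$ also have the same owner. Suppose that $f_1$ owns the row but not the column, so that $i$ has no self-loop. Write $f_1=f'+f''$, where $f'$ is free of row $i$ and $f''\ne0$ is linear in it. Multiplying row $i$ by $t$ and column $i$ by $t^{-1}$ preserves $\chi_S$. Hence $f'+tf''$ is a monic divisor of $\chi_S$ for every non-zero $t$ in the algebraic closure of $\F_p$. This is impossible, as there are only finitely many monic divisors. Since $S$ is connected, one factor owns all rows and columns. The other is free of $m$, and setting $m=0$ shows that it is a power of $s$. This contradicts $\chi_S(0)\ne0$.

Let $\lambda_1,\dots,\lambda_d$ be the roots of $\chi$ in a splitting field, listed with multiplicity. The operator $L_M$ is the restriction of an $r$-fold Kronecker sum, so its eigenvalues are of the form $\sum_an_a\lambda_a$ with non-negative integers $n_a$ that sum to $r$. Suppose that such a sum is zero. As $p\nmid r$, we may assume that $p\nmid n_1$. Let $\lambda_1$ be a root of $\chi_S$, and let $\ell\in S$ have a self-loop.

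Give $\F$ the non-Archimedean absolute value $|h|=2^{\deg h}$, where the degree is taken in $m_{\ell\ell}$, and extend it to the splitting field. The coefficients of $\chi$ have absolute value at most $2$, so $\prod_a\max(1,|\lambda_a|)\le2$ by multiplicativity of the Gauss norm. Since $|\tr M_S|=2$, one root of $\chi_S$ has absolute value $2$, and the other $d-1$ roots of $\chi$ have absolute value at most $1$. By irreducibility, an $\F$-automorphism $\sigma$ of the splitting field maps $\lambda_1$ to the large root. Then $|\sum_an_a\sigma(\lambda_a)|=2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $j\to i\in E$ with $i\ne j$. The linear forms $(L_M\Sigma)_{ab}$, $a<b$, together with $(M\Sigma)_{ji}$, are linearly independent on the space of symmetric matrices $\Sigma$ over $\F$.
\end{lemma}

\begin{proof}
Specializing $m$ cannot increase the rank. It therefore suffices to find one specialization at which the equations $(L_M\Sigma)_{ab}=0$, $a<b$, are independent and have a solution with $(M\Sigma)_{ji}\ne0$.

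Consider first the permutation matrix $\Pi$ of a cycle on $\Z/n\Z$. Its equations are $\Sigma_{a-1,b}+\Sigma_{a,b-1}=0$ for $a\ne b$. Those with $a+b=h+1$ involve only the unknowns $y_a=\Sigma_{a,h-a}$, which satisfy $y_a=y_{h-a}$, and they read $y_{a-1}+y_a=0$. Fold an $n$-gon along the reflection $a\mapsto h-a$, and discard any side that is mapped to itself. The result is a path whose vertices are these unknowns and whose edges are these equations. Thus the equations for $\Pi$ are independent, and they have a solution with all entries equal to $\pm1$.

Now partition $[d]$ into cycles of $G$ with permutation matrices $\Pi_1,\dots,\Pi_q$. Put $M_0=\bigoplus_k\tau_k\Pi_k$, where the $\tau_k$ are new indeterminates. The equations for $M_0$ decouple along the blocks $\Sigma^{kl}$ of $\Sigma$. For $k\ne l$ they are given by the operator $X\mapsto\tau_k\Pi_kX+\tau_lX\Pi_l^T$, which is invertible over $\F_p(\tau)$ because it is invertible at $\tau_l=0$. So all the equations are independent. If $i$ and $j$ lie on the same cycle $k$, the solution above has $(M_0\Sigma)_{ji}=\pm\tau_k\ne0$.

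Otherwise, let $j$ lie on cycle $1$ and $i$ on cycle $2$, and specialize to $M=M_0+e_ie_j^T$. To the equations of any block, the new term adds only unknowns from blocks with fewer indices equal to $2$. The system is thus block triangular with the same diagonal blocks as before. Its equations remain independent, and the $\pm1$ solution for $\Sigma^{11}$ extends to a solution $\Sigma$. The block $X=\Sigma^{12}$ satisfies
\[
\tau_1\Pi_1X+\tau_2X\Pi_2^T=-\Sigma^{11}e_je_i^T .
\]
Hence $(M\Sigma)_{ji}=\tau_1(\Pi_1X)_{ji}$ is a rational function of $\tau$ that equals $-\Sigma_{jj}\ne0$ at $\tau_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\delta\in\Z[m]$ be the determinant of $L_M$ in order $r$. Applying the adjugate of $L_M$ to the identity tensor gives a tensor $\K^*$ over $\Z[m]$ with $L_M\K^*=\diag(\delta,\dots,\delta)$. By Lemma~\ref{lem:inv}, $\delta$ is non-zero modulo $p$.

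By Lemma~\ref{lem:flux}, the system $(L_M\Sigma)_{ab}=0$, $a<b$, has a maximal minor that is non-zero modulo $p$. Cramer's rule then gives $d$ solutions $\Sigma^{(1)},\dots,\Sigma^{(d)}$ over $\Z[m]$ whose reductions form a basis of the solutions over $\F$. Put $\Sigma^*=\sum_lz_l\Sigma^{(l)}$, where the $z_l$ are new indeterminates. By Lemma~\ref{lem:flux} again, $(M\Sigma^*)_{ji}=-(M\Sigma^*)_{ij}$ is non-zero modulo $p$ for all $\{i,j\}\in\T$.

Let $N$ be a matrix over $\F(z)$ in the kernel of the reduction of $A(\Sigma^*,\K^*)$, and put $R_{li}=\K^*_{i\dots il}$. The left side of \eqref{eq:sysr} equals $(L_N\K)_{i\dots ij}$ also when $i=j$. Since $r-1=0$ in $\F$, we get
\[
(L_N\K^*)_{i\dots ij}=(NR)_{ji}\qquad\text{for all }i,j,
\]
and likewise for $M$. Thus $NR$ is diagonal and $MR=\delta I$, so $N=\Lambda M$ for a diagonal $\Lambda$. Equation \eqref{eq:sys2} gives $(\Lambda_{jj}-\Lambda_{ii})(M\Sigma^*)_{ji}=0$ for $\{i,j\}\in\T$, so $\Lambda$ is a multiple of $I$. The reduced matrix therefore has rank $d^2-1$. Consequently there is a maximal minor $\Delta$ of $A$ such that $\Delta(\Sigma^*,\K^*)$ is a non-zero element of $\Z[m,z]$.

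The set $\R^E_{\stab}\times\R^d$ is open and non-empty, so this polynomial is non-zero at one of its points. There, $(\Sigma^*,\K^*)=\varphi(M,\C_2,\C_r)$ for some $(\C_2,\C_r)\in\W_{\diag}\subseteq\W$. Hence $\Delta\circ\varphi$ is a non-zero rational function on $\R^E\times\W$, defined wherever $M$ is stable. Its zero set $\mathcal N$ in the non-empty open set $\Theta_{G,\W}$ is a proper algebraic subset. For $\theta\notin\mathcal N$, the solutions of \eqref{eq:sys2} and \eqref{eq:sysr} are the multiples of $M$. So any $\theta'$ with $\varphi(\theta')=\varphi(\theta)$ has drift matrix $cM$, where $c>0$ by stability, and \eqref{eq:lyap} gives $\theta'=c\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}

We begin with two facts about the commutator $[M,N]=MN-NM$. They are also used for Theorem~\ref{thm:law}.

\begin{lemma}\label{lem:ad}
Let $M$ be a stable matrix.

\emph{(i)} If a complex linear space of matrices $\mathcal L\supsetneq\CC M$ is invariant under $N\mapsto[M,N]$, then $[M,N]=\kappa N$ for some $N\in\mathcal L\setminus\CC M$ and $\kappa\in\CC$.

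\emph{(ii)} If $[M,N]=\kappa N$ with $\kappa\ne0$, and $Nx=s(M-\lambda I)x\ne0$ for a vector $x$ and scalars $s,\lambda$, then $\lambda$ and $\lambda+\kappa$ are eigenvalues of $M$.
\end{lemma}

\begin{proof}
(i) An eigenvector in $\mathcal L/\CC M$ gives $N\notin\CC M$ with $[M,N]=\kappa N+\beta M$. If $\kappa=0$, taking traces gives $\beta=0$. Otherwise, replace $N$ by $N+(\beta/\kappa)M$.

(ii) Write $x=\sum_\eta x_\eta$ along the generalized eigenspaces of $M$. Since $N$ maps the space of $\eta$ into that of $\eta+\kappa$, we have $Nx_{\eta-\kappa}=s(M-\lambda I)x_\eta$ for all $\eta$. If $x=x_\lambda$, the choice $\eta=\lambda+\kappa$ would give $Nx=0$. So $x_\eta\ne0$ for some $\eta\ne\lambda$. For any such $\eta$ the identity gives $x_{\eta-\kappa}\ne0$. As the spectrum is finite, repeating this step must end by passing from $\lambda+\kappa$ to $\lambda$.
\end{proof}

We identify $\K$ with the form $f(u)=\K(u,\dots,u)$. Then $L_N$ is the derivation $f\mapsto (N^Tu)\cdot\nabla f$, which extends to the field $\CC(u)$. We have $L_Nu_i=u^TNe_i$ and $[L_M,L_N]=L_{[M,N]}$.

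\begin{lemma}\label{lem:columns}
Let $f$ be a form of degree $r\ge3d-1$, and let $M$ and $N$ be complex matrices with $L_Mf=-\sum_jc_ju_j^r$ and $L_Nf=-\sum_jc'_ju_j^r$. Then $w_i=c_iNe_i-c_i'Me_i$ lies in $\CC e_i$ for every $i$.
\end{lemma}

\begin{proof}
Suppose that $w_i\notin\CC e_i$. The statement is symmetric in $M$ and $N$, so we may assume that $Me_i\notin\CC e_i$. Put $Y_{-1}=M$, $Y_0=N$, $g_{j,-1}=-c_ju_j^r$ and $g_{j,0}=-c'_ju_j^r$, and for $l\ge0$ define
\[
Y_{l+1}=[M,Y_l],\qquad g_{j,l+1}=L_Mg_{j,l}+c_jL_{Y_l}u_j^r .
\]
By induction, $L_{Y_l}f=\sum_jg_{j,l}$. Moreover $g_{j,1}=ru_j^{r-1}u^Tw_j$, and a second induction gives, for $1\le l\le r$,
\begin{equation}\label{eq:order}
g_{j,l}\equiv\frac{r!}{(r-l)!}\,u_j^{r-l}(u^TMe_j)^{l-1}\,u^Tw_j \pmod{u_j^{r-l+1}}.
\end{equation}
Thus $u_j^{r-l}$ divides $g_{j,l}$. For $j=i$, our assumptions imply that $u_i^{r-l+1}$ does not.

Let $k\ge0$ be minimal such that $L_{Y_k}$ lies in the $\CC(u)$-span of $L_{Y_{-1}},\dots,L_{Y_{k-1}}$. These $k+1$ vector fields are linearly independent, so $k\le d-1$ and $r\ge3k+2$. Let $P$ be a non-zero maximal minor of the matrix with columns $Y_{-1}^Tu,\dots,Y_{k-1}^Tu$, which is a form of degree $k+1$. By Cramer's rule, whenever $L_{Y_l}$ lies in the span,
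\begin{equation}\label{eq:cramer}
PL_{Y_l}=\sum_{a=-1}^{k-1}P_{l,a}L_{Y_a}
\end{equation}
for unique forms $P_{l,a}$ of degree $k+1$. Applying \eqref{eq:cramer} with $l=k$ to $f$ gives
\[
\sum_j\Big(Pg_{j,k}-\sum_aP_{k,a}g_{j,a}\Big)=0.
\]
The $j$-th term has degree $r+k+1$ and is divisible by $u_j^{r-k}$. Since $2(r-k)>r+k+1$, no two terms share a monomial, so each term is zero.

Consider the pairs $\xi_l=(L_{Y_l},g_{i,l})$, and let $V$ be the $\CC(u)$-span of $\xi_{-1},\dots,\xi_{k-1}$. We have just shown that $\xi_k\in V$. The additive map
\[
\partial(X,g)=([L_M,X],\,L_Mg+c_iXu_i^r)
\]
satisfies $\partial(h\xi)=(L_Mh)\xi+h\,\partial\xi$ for $h\in\CC(u)$. Also $\partial\xi_{-1}=0$, and $\partial\xi_l=\xi_{l+1}$ for $l\ge0$. Hence $\partial V\subseteq V$, and $\xi_l\in V$ for all $l$. The first component determines the coefficients, so \eqref{eq:cramer} yields $Pg_{i,l}=\sum_aP_{l,a}g_{i,a}$. The right side is divisible by $u_i^{r-k}$, and $P$ has degree $k+1$. Therefore $u_i^{r-2k-1}$ divides $g_{i,l}$ for all $l$. For $l=2k+2\le r$, this contradicts \eqref{eq:order}.
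\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\mathcal L$ be the space of complex matrices $N$ with $L_N\K$ diagonal. In the notation of Lemma~\ref{lem:columns}, define the linear map $S(N)=\diag(c'_j/c_j)$ on $\mathcal L$. By that lemma, $N=MS(N)+U$ for a diagonal matrix $U$, and
\[
L_{[M,N]}f=\sum_jg_{j,1}=r\sum_jc_jU_{jj}u_j^r .
\]
Thus $[M,N]\in\mathcal L$ and $S([M,N])=-rU$.

Suppose that $\mathcal L\ne\CC M$. Lemma~\ref{lem:ad}(i) gives $N\in\mathcal L\setminus\CC M$ and $\lambda\in\CC$ with $[M,N]=r\lambda N$. With $S=S(N)$, we get $U=-\lambda S$, that is,
\[
N=(M-\lambda I)S .
\]
If $\lambda=0$, then $M[M,S]=[M,N]=0$. Since $M$ is invertible and connected, $S$ is a multiple of $I$, contrary to $N\notin\CC M$. If $\lambda\ne0$, choose $i$ with $Ne_i\ne0$ and apply Lemma~\ref{lem:ad}(ii) to $x=e_i$. It shows that $\lambda$ and $(r+1)\lambda$ are eigenvalues of $M$, contrary to the assumption.
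\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

Let $\mu$ be the L\'evy measure of the common steady-state distribution. By \eqref{eq:levy}, for Borel functions $\phi\ge0$,
\begin{equation}\label{eq:two}
\int\phi\,d\mu=\sum_j\int_0^\infty\!\!\int\phi(xe^{sM}e_j)\,\nu_j(dx)\,ds=\sum_j\int_0^\infty\!\!\int\phi(xe^{sN}e_j)\,\nu'_j(dx)\,ds .
\end{equation}

\begin{lemma}\label{lem:krylov}
Under the assumptions of Theorem~\ref{thm:law}, for each $i$ there is an $a_i\in\R$ such that $N=a_iM$ on $V_i=\mathrm{span}\{e^{tM}e_i\mid t\in\R\}$.
\end{lemma}

\begin{proof}
Suppose first that $e_i$ is an eigenvector of $M$. Then $\mu(\R e_i)>0$. By \eqref{eq:two}, there is a $j$ such that $e^{sN}e_j\in\R e_i$ on a set of $s$ of positive measure, and hence for all $s$ by analyticity. So $j=i$ and $Ne_i\in\R e_i=\R Me_i$, as required.

From now on, $e_i$ is not an eigenvector. Put $\gamma(t)=e^{tM}e_i$. The vectors $\gamma(t)$ and $\dot\gamma(t)=M\gamma(t)$ are linearly independent for all $t$. The curve $[\gamma(t)]$ in projective space therefore has non-zero velocity and is locally injective.

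\emph{Step 1: $N$ is tangent to the cone over $\gamma$.} By \eqref{eq:two}, $\mu$ is concentrated on the union of the lines $\R e^{sN}e_j$. Since $\nu_i\ne0$, this union contains $\gamma(t)$ for almost all $t>0$. Hence, for some $j$ and uncountably many $t$, we can choose $s(t)$ with $[\gamma(t)]=[e^{s(t)N}e_j]$. All but countably many points of the planar set $\{(t,s(t))\}$ are accumulation points of that set. At such a point the two projective curves have a common sequence of shrinking secants, so their velocities are parallel. This says that $N\gamma(t)\in\mathrm{span}\{\dot\gamma(t),\gamma(t)\}$. By analyticity the same holds for all $t$, so there are analytic functions $a$ and $b$ on $\R$ with
\begin{equation}\label{eq:tangent}
N\gamma(t)=a(t)\dot\gamma(t)+b(t)\gamma(t).
\end{equation}

\emph{Step 2: the measure on the cone.} Choose $\varepsilon>0$ such that $[\gamma]$ is injective on $[-\varepsilon,\varepsilon]$ and meets $[e_1],\dots,[e_d]$ there only at $t=0$. We use $(t,x)$ as coordinates on $\Gamma=\{x\gamma(t)\mid |t|<\varepsilon,\ x\ne0\}$. The set $H$ of pairs $(j,h)$ with $e^{hM}e_j=\beta_{j,h}e_i$ for a scalar $\beta_{j,h}$ is countable, and $(i,0)$ is its only member with $|h|\le\varepsilon$. We have $e^{sM}e_j\in\R\gamma(t)$ exactly when $(j,s-t)\in H$. Since $s\ge0$ in \eqref{eq:two}, a pair with $h>\varepsilon$ contributes for all $t$, a pair with $h<-\varepsilon$ for none, and $(i,0)$ for $t\ge0$. The restriction of $\mu$ to $\Gamma$ is therefore $dt\,\rho_-(dx)$ for $t<0$ and $dt\,\rho_+(dx)$ for $t>0$, where
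\[
\rho_-(B)=\sum_{(j,h)\in H,\ h>0}\nu_j(B/\beta_{j,h}),\qquad \rho_+=\rho_-+\nu_i .
\]
Both measures are finite on compact subsets of $\R\setminus\{0\}$, because $\mu$ is a L\'evy measure.

\emph{Step 3: invariance.} Let $\phi$ be a bounded Borel function whose support is compact and disjoint from the axes. For small $v>0$, the last expression in \eqref{eq:two} gives
\begin{equation}\label{eq:invariance}
\int\phi\,d\mu-\int\phi\circ e^{vN}\,d\mu=\sum_j\int_0^v\!\!\int\phi(xe^{sN}e_j)\,\nu'_j(dx)\,ds=0 .
\end{equation}
Take $\phi=\phi_1(t)\phi_2(x)$ on $\Gamma$ and $\phi=0$ elsewhere. Here $\phi_1$ is smooth with compact support in $(0,\varepsilon)$ or in $(-\varepsilon,0)$, and $\phi_2$ is smooth with compact support in $\R\setminus\{0\}$. By \eqref{eq:tangent}, the flow $e^{vN}$ keeps compact subsets of $\Gamma$ inside $\Gamma$ for small $|v|$, and its generator there is $a(t)\partial_t+b(t)x\partial_x$. Differentiating \eqref{eq:invariance} at $v=0$ and integrating by parts in $t$ yields
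\[
a'(t)\int\phi_2\,d\rho_\pm=b(t)\int x\phi_2'(x)\,\rho_\pm(dx).
\]
Each of these two identities holds on an interval, and thus for all $t$ by analyticity. Subtracting them, we obtain
\begin{equation}\label{eq:ode}
a'(t)\int\phi_2\,d\nu_i=b(t)\int x\phi_2'(x)\,\nu_i(dx).
\end{equation}
Choosing $\phi_2$ with $\int\phi_2\,d\nu_i\ne0$ shows that $a'=\alpha b$ for a constant $\alpha$. If $b\equiv0$, then $a$ is constant, and \eqref{eq:tangent} proves the lemma.

\emph{Step 4: the case $b\not\equiv0$ is excluded.} In this case \eqref{eq:ode} says that $(x\nu_i)'=-\alpha\nu_i$ as distributions on $\R\setminus\{0\}$. So $\nu_i$ is $\alpha$-stable, and $0<\alpha<2$ because $\nu_i$ is a non-zero L\'evy measure.

Let $\mathcal L$ be the space of linear maps $Y$ of the complexification of $V_i$ such that
\[
Y\gamma=g\dot\gamma+\alpha^{-1}g'\gamma
\]
for some analytic $g\colon\R\to\CC$. The map $Y$ and the function $g$ determine each other. The restriction of $M$ corresponds to $g=1$, and that of $N$ to the non-constant function $a$. Differentiating the defining identity shows that $[M,Y]\in\mathcal L$, with function $-g'$. By Lemma~\ref{lem:ad}(i), applied on $V_i$, some $Y\in\mathcal L\setminus\CC M$ satisfies $[M,Y]=\kappa Y$. Its function is $g(t)=g(0)e^{-\kappa t}$, where $g(0)\neq 0$ and $\kappa\ne0$ because $g$ is not constant. At $t=0$ we get $Ye_i=g(0)(M-\lambda I)e_i\ne0$ with $\lambda=\kappa/\alpha$. By Lemma~\ref{lem:ad}(ii), $\lambda$ and $(\alpha+1)\lambda$ are eigenvalues of $M$, contrary to the assumption.
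\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By Lemma~\ref{lem:krylov}, $S=M^{-1}N$ acts on $V_i$ as multiplication by $a_i$. Since $V_i$ contains both $e_i$ and $Me_i$, the matrix $S$ is diagonal and commutes with $M$. Hence $N=cM$, and $c>0$ by stability. We now have $\psi(N,Q'_1)=\psi(N,Q_c)$. By \eqref{eq:levy}, the exponents of $Q'_1$ and $Q_c$ at $u$ both equal the derivative of $-\Phi(e^{tN^T}u)$ at $t=0$. Therefore $Q'_1=Q_c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}

Let $s_1=-1$, $s_2=1$ and $s_i=n^{i-2}$ for $i\ge3$, where $n$ is large. Put $\omega(s)=\prod_j(s-s_j)$ and
\[
g(s)=\sum_{j=1}^d\frac{\omega(s)}{s-s_j}\,e_j=\sum_{k=0}^{d-1}s^kv_k .
\]
Then $g(s_i)=\omega'(s_i)e_i$, so $v_0,\dots,v_{d-1}$ is a basis, and $v_{d-1}=\mathbf 1$ is the vector of ones. For $|\varepsilon|<1$, define $M_\varepsilon$ by the polynomial identity
\begin{equation}\label{eq:Meps}
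M_\varepsilon g(s)=-(s-\varepsilon)g'(s)-\alpha^{-1}g(s).
\end{equation}
In the basis $(v_k)$ this matrix is triangular with diagonal entries $-1/\alpha-k$, and $M_\varepsilon\mathbf 1=-(d-1+1/\alpha)\mathbf 1$. Evaluating \eqref{eq:Meps} at $s_i$ gives
\begin{equation}\label{eq:entries}
(M_\varepsilon)_{ji}=-\frac{s_i-\varepsilon}{s_i-s_j}\quad(j\ne i),\qquad (M_\varepsilon)_{ii}=-\frac1\alpha-\sum_{j\ne i}\frac{s_i-\varepsilon}{s_i-s_j}.
\end{equation}
These matrices are distinct and have the same non-zero trace, so no two are proportional.

By \eqref{eq:Meps}, $e^{tM_\varepsilon}g(s)=e^{-t/\alpha}g(\varepsilon+e^{-t}(s-\varepsilon))$. Let $h$ be continuous and positively homogeneous of degree $\alpha$. A change of variables gives
\[
(s_i-\varepsilon)\int_0^\infty h(e^{tM_\varepsilon}g(s_i))\,dt=\int_\varepsilon^{s_i}h(g(s))\,ds .
\]
With the positive weights $w_1=(d-1)(\varepsilon-s_1)$ and $w_i=s_i-\varepsilon$ for $i\ge2$, it follows that
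\begin{equation}\label{eq:free}
\sum_{i=1}^dw_i\int_0^\infty h(e^{tM_\varepsilon}g(s_i))\,dt=\sum_{i=2}^d\int_{s_1}^{s_i}h(g(s))\,ds,
\end{equation}
and the right side does not depend on $\varepsilon$.

For (ii), let $Z^\varepsilon$ have exponent $\Psi(u)=-\sum_iw_i|\omega'(s_i)u_i|^\alpha$. Then $-\Phi(u)$ equals \eqref{eq:free} with $h(x)=|u^Tx|^\alpha$.

For (i), let $\C_r$ be diagonal with entries $c_i=w_i\omega'(s_i)^r$. Then $\K(u,\dots,u)$ equals \eqref{eq:free} with $h(x)=(u^Tx)^r$. Next, put
\[
\Sigma=I-\frac{\mathbf 1\mathbf 1^T}{2(d-1+1/r)},\qquad\text{so that}\qquad L_{M_\varepsilon}\Sigma=M_\varepsilon+M_\varepsilon^T+\mathbf 1\mathbf 1^T .
\]
By \eqref{eq:entries}, $\C_2=-L_{M_\varepsilon}\Sigma$ is diagonal, with entries
\[
b_i=\frac2r-1+2\sum_{j\ne i}\frac{s_i-\varepsilon}{s_i-s_j}.
\]
For $\varepsilon=0$ and $n\to\infty$, the sum tends to $1/2$ if $i\le2$ and to $i-1$ if $i\ge3$. So all $b_i$ are positive when $n$ is large and $\varepsilon$ is small. Finally, $c_i>0$ when $r$ is even, so there is always a real $x_i$ with $x_i^{r-2}=c_i/b_i$. Independent compound Poisson processes with jump sizes $x_i$ and rates $b_i/x_i^2$ have the cumulants $b_i$ and $c_i$. \qed

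\end{document}
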